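\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\pc}{\mathrm{pc}}
\newcommand{\nf}{\mathrm{nf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Saturation by rounding]{Saturation of type A and D cluster variable Newton polytopes by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mattoo and Sherman-Bennett proved that cluster variables of types A and D have saturated Newton polytopes, in any seed, for principal coefficients and for boundary frozen variables, and in type A also without frozen variables. We give a short proof of this theorem. Each lattice point of the Newton polytope is the image of a point of an order polytope, and we round that point without changing its image. In type D, one rounding rule handles all triangulations, all tagged arcs and both choices of frozen variables. We also recover their emptiness theorem in type A.
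\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{CA1} are commutative rings whose generators, the \emph{cluster variables}, are produced recursively from an initial \emph{seed} $\Sigma$. The seed consists of finitely many cluster variables, some \emph{frozen variables} and an extended exchange matrix. By the Laurent phenomenon, the recursion yields only Laurent polynomials in the variables of $\Sigma$. This note concerns the monomials that occur in them.

\begin{definition}
The \emph{support} of a Laurent polynomial $f$ is the set of exponent vectors of its nonzero terms, and the convex hull of this set is the \emph{Newton polytope} $N(f)$. We call $N(f)$ \emph{saturated} if it has no lattice points outside the support, and \emph{empty} if it has no lattice points besides its vertices. Empty Newton polytopes are saturated.
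\end{definition}

Newton polytopes of cluster variables were determined by Sherman and Zelevinsky \cite{SZ} in rank $2$ finite and affine type, and by Lee, Li and Schiffler \cite{LLS} in rank $3$. For principal coefficients, Fei \cite{Fei} established saturation at acyclic seeds and conjectured it at all seeds. Mattoo and Sherman-Bennett then obtained the following result, which we reprove in full.

\begin{theorem}[{\cite[Theorem 1.3]{MS}}]\label{thm:main}
Let $\Sigma$ be any seed such that the cluster algebra $\mca(\Sigma)$ has
\begin{enumerate}
\item type $A$ and boundary frozen variables (Theorem~\ref{thm:A}),
\item type $A$ and principal coefficients at $\Sigma$ (Theorem~\ref{thm:A}),
\item type $A$ and no frozen variables (Theorem~\ref{thm:Anf}),
\item type $D$ and boundary frozen variables (Theorem~\ref{thm:D}), or
\item type $D$ and principal coefficients at $\Sigma$ (Theorem~\ref{thm:D}).
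\end{enumerate}
Then every cluster variable, expanded in $\Sigma$, has a saturated Newton polytope.
\end{theorem}

Our argument also gives their second theorem, which strengthens a conjecture of Kalman \cite{Kalman}. We do not revisit their criteria for emptiness in the other three cases.

\begin{theorem}[{\cite[Theorem 1.4]{MS}}]\label{thm:empty}
In cases (1) and (2), these Newton polytopes are empty (Theorem~\ref{thm:A}).
\end{theorem}

Li and Pan \cite[Section 4.2]{LP} later proved Fei's conjecture, using a general recursive construction of Newton polytopes. This gives cases (2) and (5). The other cases do not follow formally, since a change of frozen variables applies a linear map that can create new lattice points. We do not use their result.

The proof in \cite{MS} lifts the Newton polytope to the perfect matching polytope of a snake graph and looks for lattice points in the fibers. In type $D$ this takes an induction on tiles, a five-case analysis of edge labels, two exceptional families of graphs and a separate argument for notched arcs. These steps are then adapted to principal coefficients.

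We borrow the lifting strategy, but lift to an order polytope \cite{Stanley}. There the required lattice point can be written down directly: cut the poset in two, round up on the lower part, and round down on the upper part. Rounding two halves in opposite directions is a familiar device in discrete convex analysis, where sums of two $L$-convex sets are known to have no holes (compare \cite[Theorem 8.42]{Murota}).

Beyond the standard theory of \cite{CA4,FST}, our only input is the expansion formula of Musiker, Schiffler and Williams \cite{MSW}, on which \cite{MS} also rests. We use its reformulation by order ideals, developed in \cite{MSWbases,Wilson,OY,PRS}. This formula says nothing about convex hulls, and it also holds on surfaces where saturation fails \cite[Section 6]{MS}.

Section~\ref{sec:background} states the expansion formula. Section~\ref{sec:order} turns saturation into a rounding problem and proves an integrality lemma. Sections~\ref{sec:A} and~\ref{sec:D} treat types $A$ and $D$.

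\section{Background}\label{sec:background}

\subsection{Triangulations and exchange matrices}

We use the surface model of \cite{FST}. The surface is a polygon in type $A$ and a once-punctured polygon in type $D$. Let $Z$ be its set of boundary segments. Cluster variables correspond to tagged arcs $\gamma$, and seeds to tagged triangulations. An arc ending at the puncture is a \emph{radius}, and may be plain or notched. We call all other arcs, including loops, \emph{chords}.

Switching all tags at the puncture only renames variables (see \cite[Section 1]{PRS}). So we may assume that the seed comes from an ideal triangulation $T$. If $T$ has a self-folded triangle, we write $\lambda$ for its loop and $\rho$ for its radius, and a variable indexed by $\lambda$ belongs to the notched copy of $\rho$. In that case switching tags preserves the seed, so we may also assume that $\gamma$ is plain. Let $L_{T,\gamma}$ denote the expansion of the cluster variable of $\gamma$ in this seed.

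\begin{definition}
Extend a vector $e\in\rr^T$ by zero on $Z$. A triangle of $T$ with sides $\tau,\alpha,\beta$ in clockwise order makes the \emph{contribution} $e_\alpha-e_\beta$ to its side $\tau$. Thus each arc of $T$ receives two contributions, and each boundary segment receives one. Define the linear map $D:\rr^T\to\rr^{T\cup Z}$ by letting $(De)_\tau$ be the sum of the contributions to $\tau$.
\end{definition}

A self-folded triangle has sides $\lambda,\rho,\rho$. It contributes $0$ to $\lambda$ and two opposite numbers to $\rho$, so row and column $\rho$ of $D$ vanish.

The extended exchange matrix for \emph{boundary frozen variables} (bd) is $D$, except that if there is a self-folded triangle, row and column $\rho$ are replaced by copies of row and column $\lambda$ \cite[Section 4]{FST}. For \emph{no frozen variables} (nf), delete the rows indexed by $Z$. For \emph{principal coefficients} (pc), replace those rows by an identity matrix. We write $x_\tau$ for the variables indexed by $T\cup Z$, and $y_\tau$ for the principal coefficients. In each case, $\hat y_\tau$ is the Laurent monomial whose exponent vector is column $\tau$ of the extended exchange matrix.

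\subsection{Expansion formula}

Following \cite[Section 1.2]{PRS}, we attach to $T$ and $\gamma$ a poset $P$ with a labeling $\ell:P\to T$.

If $\gamma$ is plain, the elements $1,\dots,d$ of $P$ are the successive crossings of $\gamma$ with $T$, each labeled by the arc crossed. Between crossings $i$ and $i+1$, the arc $\gamma$ cuts off a corner of a triangle. We put $i\succ i+1$ if this corner is to the right of $\gamma$, and $i\prec i+1$ otherwise. These are all the cover relations, so the Hasse diagram is a path.

If $\gamma$ is a notched radius, start from the poset of its plain version $\gamma^\circ$. Adjoin a chain with one element for each radius of $T$ other than $\gamma^\circ$, labeled by that radius. The chain is ordered by the same rule, applied to a circle around the puncture that starts on $\gamma$. The crossing of $\gamma^\circ$ nearest the puncture, if there is one, is placed above the bottom of the chain and below its top. For notched arcs, only the labels will matter to us.

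\begin{theorem}[{\cite[Theorem 1.1]{PRS}, \cite[Corollary 6.3]{CA4}}]\label{thm:expansion}
For each of the three choices of frozen variables, there is a Laurent monomial $m$ such that
\[
L_{T,\gamma}=m\sum_{I}\ \prod_{i\in I}w_{\ell(i)},
\]
where $I$ runs over the order ideals (down-closed subsets) of $P$. Here $w_\tau=\hat y_\tau$, except that $w_\rho=\hat y_\rho/\hat y_\lambda$ for the radius of a self-folded triangle.
\end{theorem}

The first reference gives the formula for principal coefficients. The second transfers it to other frozen variables, since it expresses a cluster variable as a Laurent monomial times its $F$-polynomial evaluated at the $\hat y_\tau$.

\section{Newton polytopes and order polytopes}\label{sec:order}

We take the \emph{order polytope} of $P$ to be
\[
\mco=\{p\in[0,1]^P:\ p_i\ge p_j\text{ whenever }i\preceq j\}.
\]
Its lattice points are exactly the indicator vectors $\chi_I$ of order ideals. For $p\in\rr^P$, define $e(p)\in\rr^T$ by $e(p)_\tau=\sum_{\ell(i)=\tau}p_i$, and set
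\[
\pi^{\bd}(p)=De(p),\qquad \pi^{\nf}(p)=\bigl(De(p)\bigr)\big|_T,\qquad \pi^{\pc}(p)=\bigl(\pi^{\nf}(p),\,e(p)\bigr).
\]
We write $\pi$ for the map that matches the frozen variables under discussion.

\begin{lemma}\label{lem:lift}
Consider the points $p\in\mco$ for which $\pi(p)$ is integral.
\begin{enumerate}
\item[(a)] If for each such $p$ there is an integral $q\in\mco$ with $\pi(q)=\pi(p)$, then $N(L_{T,\gamma})$ is saturated.
\item[(b)] If each such $p$ is itself integral, then $N(L_{T,\gamma})$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $L_{T,\gamma}$ by $m$. If $T$ has a self-folded triangle, use $x_\lambda x_\rho$ as a variable in place of $x_\lambda$, and, for principal coefficients, $y_\rho/y_\lambda$ in place of $y_\rho$. These operations act on exponent vectors by affine automorphisms of the lattice, so they affect neither saturation nor emptiness. Now $\prod_{i\in I}w_{\ell(i)}$ has exponent vector $\pi(\chi_I)$. By Theorem~\ref{thm:expansion}, these vectors form the support.

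Write a lattice point $v$ of the Newton polytope as a convex combination $\sum c_I\pi(\chi_I)$ of vertices, with all $c_I>0$. Then $v=\pi(p)$, where $p=\sum c_I\chi_I\in\mco$. In case (a), $v=\pi(q)$ is in the support. In case (b), $p$ is a vertex of the unit cube, so every $\chi_I$ in the sum equals $p$, and $v$ is a vertex.
\end{proof}

If $\pi^{\pc}(p)$ is integral, then so is $e(p)$. The next lemma is the substitute for this fact when the frozen variables come from the boundary.

\begin{lemma}\label{lem:integral}
Let $e\in\rr^T$ and suppose $De$ is integral. Then $e$ is integral on chords, and its values on radii are congruent modulo $\zz$.
\end{lemma}

\begin{proof}
Fix a base point: the puncture in type $D$, and a point inside some triangle in type $A$. We claim that if $\tau$ is a boundary segment or a chord of $T$, then $e_\tau$ and all contributions to $\tau$ are integers. We induct on the number of triangles that $\tau$ separates from the base point.

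A boundary segment has $e_\tau=0$, and its only contribution is $(De)_\tau$. For a chord $\tau$, let $\Delta$ be the adjacent triangle on the side away from the base point, with sides $\tau,\alpha,\beta$ in clockwise order. The claim holds for $\alpha$ and $\beta$. Since $\Delta$ contributes $e_\beta-e_\tau$ to $\alpha$, we get $e_\tau\in\zz$. The contribution $e_\alpha-e_\beta$ of $\Delta$ to $\tau$ is an integer. So is the other contribution to $\tau$, because the two sum to $(De)_\tau$. This proves the claim.

Two consecutive radii are sides of a triangle whose third side is a chord or a boundary segment. The difference of their values is a contribution to that side, hence an integer.
\end{proof}

\section{Type A cluster variable Newton polytopes}\label{sec:A}

Two diagonals of a polygon cross at most once. So the labels $\tau_i=\ell(i)$ are distinct, and $e(p)$ equals $p_i$ on $\tau_i$ and $0$ on all other arcs.

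\subsection{Boundary frozen variables and principal coefficients}

\begin{theorem}\label{thm:A}
In type $A$ with boundary frozen variables or principal coefficients, $N(L_{T,\gamma})$ is empty, and hence saturated.
\end{theorem}

\begin{proof}
If $\pi(p)$ is integral, then so is $e(p)$. This is immediate for $\pi^{\pc}$, and follows from Lemma~\ref{lem:integral} for $\pi^{\bd}$. Hence $p$ is integral, and Lemma~\ref{lem:lift}(b) applies.
\end{proof}

\subsection{No frozen variables}

\begin{theorem}\label{thm:Anf}
In type $A$ with no frozen variables, $N(L_{T,\gamma})$ is saturated.
\end{theorem}

\begin{proof}
We may assume $\gamma\notin T$. Let $\Delta_0,\dots,\Delta_d$ be the triangles that $\gamma$ passes through, and extend every $p\in\rr^P$ by $p_0=p_{d+1}=0$. Then $e(p)$ takes the values $p_i,p_{i+1},0$ on the sides of $\Delta_i$, and vanishes on the sides of all other triangles. Therefore
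\begin{equation}\label{eq:rows}
\pi(p)_{\tau_i}=\pm p_{i-1}\pm p_{i+1}\qquad(1\le i\le d),
\end{equation}
with signs independent of $p$. An arc not crossed by $\gamma$ borders at most one $\Delta_i$. So each remaining coordinate of $\pi$ is identically zero or has the form $\pm(p_i-p_{i+1})$.

Let $p\in\mco$ with $\pi(p)$ integral. By \eqref{eq:rows}, the entries among $p_0,\dots,p_{d+1}$ of even index are all integers, and if one entry of odd index is an integer then all are. To apply Lemma~\ref{lem:lift}(a), we may thus assume that $0<p_i<1$ for every odd $i$. Then $d$ is odd. Moreover, $\pi$ has no coordinate of the form $\pm(p_i-p_{i+1})$, as its value would not be an integer.

Put $u_i=0$ for even $i$ and $u_1=1$, and choose $u_3,u_5,\dots,u_d\in\{\pm1\}$ in turn so that the expressions \eqref{eq:rows} vanish at $u$. Then $\pi(u)=0$, so $q=p-p_1u$ satisfies $\pi(q)=\pi(p)$. Since $q_0=q_1=0$, equation \eqref{eq:rows} shows that $q$ is integral. Since $|q_i-p_i|<1$, each $q_i$ is $\lfloor p_i\rfloor$ or $\lceil p_i\rceil$. Every cover relation of $P$ compares an entry of odd index with an unchanged integer entry, and rounding preserves such an inequality. Hence $q\in\mco$.
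\end{proof}

\section{Type D cluster variable Newton polytopes}\label{sec:D}

\subsection{Cutting and rounding}

Labels can now repeat, but a single cut separates all the repetitions.

\begin{lemma}\label{lem:cut}
There is a partition $P=P_1\sqcup P_2$ such that one of the parts is an order ideal, no label repeats within a part, and all elements labeled by radii lie in $P_1$.
\end{lemma}

\begin{proof}
Suppose the polygon has $n$ vertices. Draw the universal cover of the complement of the puncture as the upper half-plane, with the vertices at the integers, the puncture at $\infty$, and deck group generated by translation by $n$. Radii lift to vertical lines, and chords lift to semicircles of diameter at most $n$.

A vertical line crosses no lift of a radius and at most one lift of each chord. So if $\gamma$ is a radius, plain or notched, no label repeats, and we take $P_2=\varnothing$.

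Otherwise, lift $\gamma$ to a semicircle from $a$ to $b$, with $a<b\le a+n$. A lifted arc of $T$ that crosses it has one endpoint in the open interval $(a,b)$. Its other endpoint is (i) less than $a$, (ii) equal to $\infty$, or (iii) an integer greater than $b$. The lifted arcs do not cross one another, so $\gamma$ meets the three kinds in this order. The radii are the crossings of kind (ii). Two lifts of one arc cannot be of the same kind, since their endpoints in $(a,b)$ would differ by a nonzero multiple of $n$.

Let $P_1$ consist of the crossings of kinds (i) and (ii), and $P_2$ of those of kind (iii). At most one cover relation joins $P_1$ to $P_2$, so one of them is an order ideal.
\end{proof}

\begin{lemma}\label{lem:round}
Let $p\in\mco$, and suppose $e=e(p)$ is integral on chords. Then there is an integral $q\in\mco$ such that $e(q)$ is one of the two vectors $\lfloor e\rfloor$ and $\lceil e\rceil$.
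\end{lemma}

\begin{proof}
Let $J\in\{P_1,P_2\}$ be an order ideal, and set
\[
q_i=\begin{cases}\lceil p_i\rceil&\text{if }i\in J,\\ \lfloor p_i\rfloor&\text{if }i\notin J.\end{cases}
\]
If $i\preceq j$, then $p_i\ge p_j$, and $p_i$ is rounded up whenever $p_j$ is. So $q_i\ge q_j$, and $q\in\mco$.

A chord labels at most one element of each part, and $\lceil s\rceil+\lfloor t\rfloor=s+t$ whenever $s+t\in\zz$. Counting a missing element as $0$, we see that $e(q)$ agrees with $e$ on chords. A radius labels at most one element, which lies in $P_1$. So the values of $e$ on radii are all rounded in the same direction.
\end{proof}

\subsection{Boundary frozen variables and principal coefficients}

\begin{theorem}\label{thm:D}
In type $D$ with boundary frozen variables or principal coefficients, $N(L_{T,\gamma})$ is saturated.
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:lift}(a). Let $p\in\mco$ with $\pi(p)$ integral, and put $e=e(p)$.

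For principal coefficients, $e$ is integral. Lemma~\ref{lem:round} gives an integral $q\in\mco$ with $e(q)=e$, so $\pi(q)=\pi(p)$.

For boundary frozen variables, Lemma~\ref{lem:integral} shows that $e$ is integral on chords and has the same fractional part on all radii. Lemma~\ref{lem:round} then gives an integral $q\in\mco$ such that $e(q)-e$ is $0$ on chords and a constant $c$ on radii. This vector is in the kernel of $D$. Indeed, only the triangles at the puncture contribute. Each contributes $c$ and $-c$ to its two radial sides and $0$ to its third side, and each radius receives one contribution of each sign. Hence $\pi(q)=\pi(p)$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:empty}.

\begin{example}
Take $n=4$, and name arcs by the endpoints of a lift. Let $T$ consist of the chords $\sigma=(0,3)$ and $\tau=(0,2)$ and the radii $\rho_0=(0,\infty)$ and $\rho_3=(3,\infty)$. For $\gamma=(2,5)$, the poset is $1\succ2\prec3\succ4\succ5$, with labels $\sigma,\rho_3,\rho_0,\sigma,\tau$, and $J=P_2=\{4,5\}$. The point $p=(\frac12,\frac12,\frac12,\frac12,1)$ rounds to $q=(0,0,0,1,1)$. The values of $e$ on $\sigma$ and $\tau$ remain $1$, and its values on both radii drop by $\frac12$. So $\pi^{\bd}(q)=\pi^{\bd}(p)$.
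\end{example}

\end{document}
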